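\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\VII}{\mathrm{VII}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

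\begin{document}
\title[Enriques surfaces with finite automorphism group]
{Enriques surfaces with finite automorphism group via root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of Enriques surfaces with smooth
K3 cover and finite automorphism group in every characteristic, including
their automorphism groups and moduli. The analysis of configurations of
curves is replaced by an argument on one finite root system and its reduction
modulo $2$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Convention}
The ground field $k$ is algebraically closed of characteristic $p\geq 0$. An
Enriques surface is the quotient of a K3 surface by an involution without
fixed points. For $p=2$, these are the singular Enriques surfaces. Root
lattices are positive definite, and $D_2=2A_1$, $D_3=A_3$.

\section{Introduction}

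The automorphism group of a general Enriques surface is infinite. After
examples of Fano and Dolgachev \cite{Do}, the complex Enriques surfaces with
finite automorphism group were classified by Nikulin \cite{Ni}, through
periods and root invariants, and by Kond\=o \cite{Ko}, through elliptic
fibrations. Kond\=o found seven dual graphs
$\Gamma_\I,\dots,\Gamma_\VII$ of $(-2)$-curves, which we describe in
\S\ref{graphs}. A surface is of \emph{type $K$} if the dual graph of all its
$(-2)$-curves is $\Gamma_K$. Martin \cite{Ma} extended the classification to
all characteristics; see also \cite[Chapter 8]{DK}. The Enriques surfaces
without a smooth K3 cover are treated in \cite{KKM,KS}.

We give a new proof of Martin's theorem. In its statement, $\Aut_{nt}(X)$ is
the kernel of the action of $\Aut(X)$ on $\Num(X)$, and $\mathsf D_4$ is the
dihedral group of order $8$.

\begin{maintheorem}
Let $X$ be an Enriques surface over $k$.
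\begin{enumerate}
\item $\Aut(X)$ is finite if and only if $X$ is of one of the types
$\I,\dots,\VII$.
\item The following table gives the groups of each type, the characteristics
in which it occurs, and its moduli.
\end{enumerate}
\begin{center}
\renewcommand{\arraystretch}{1.2}\upshape
\begin{tabular}{|c|c|c|c|c|}\hline
Type & $\Aut$ & $\Aut_{nt}$ & $p$ & Moduli\\ \hline\hline
I & $\mathsf D_4$ & $\Z/2$ & any & $\bbA^1-\{0,-256\}$\\
II & $\fS_4$ & $1$ & any & $\bbA^1-\{0,-64\}$\\
III & $(\Z/4\times(\Z/2)^2)\rtimes\mathsf D_4$ & $\Z/2$ & $\neq2$ & unique\\
IV & $(\Z/2)^4\rtimes(\Z/5\rtimes\Z/4)$ & $1$ & $\neq2$ & unique\\
V & $\fS_4\times\Z/2$ & $\Z/2$ & $\neq2,3$ & unique\\
VI & $\fS_5$ & $1$ & $\neq3,5$ & unique\\
VII & $\fS_5$ & $1$ & $\neq2,5$ & unique\\ \hline
\end{tabular}
\end{center}
\end{maintheorem}

Like Kond\=o and Martin, we start from Dolgachev's observation that all
elliptic fibrations of $X$ are extremal if $\Aut(X)$ is finite. Martin then
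lists the ways in which a bisection can meet the fibers of an extremal
fibration, reduces the list to $22$ configurations, and enlarges these by
further curves until they can be recognized or excluded.

We use Nikulin's finite root system $\Phi(X)$ instead. Each elliptic fibration
cuts out a subsystem of $\Phi(X)$ by a congruence modulo $2$, and extremality
prescribes the rank of this subsystem. If one of these subsystems is all of
$\Phi(X)$, then $\Phi(X)$ is $D_9$, $D_8+D_2$ or $2D_5$. Otherwise, $\Phi(X)$
has no summand of type $D$, and a rank count leaves six possibilities. Two of
them are excluded at the prime $3$. This argument, given in
\S\ref{classification}, needs no Torelli theorem, lifting or machine
computation.

The second half of the theorem also becomes shorter. The root system
determines the dual graph, so we do not have to construct the curves of
$\Gamma_K$ on our surfaces. The sections needed for types VI and VII come from
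factoring a polynomial. The order of $\Aut(X)$ comes from counting the
fibrations in one orbit, and a single argument gives $\Aut_{nt}(X)$ for all
types.

Several tools are borrowed. The root system and the list of seven root systems
over $\mathbb C$ are Nikulin's \cite{Ni}; compare also Mukai's twisted Picard
lattice \cite{Mu} and Allcock's use of $(-2)$-curves modulo $2$ \cite{Al}.
For $p\neq2$, Brandhorst and Gonz\'alez-Alonso \cite{BG} recover the nef cone
and the reducible fibers from roots modulo $2$ (see also \cite{BMS}), and
Lemmas \ref{cone} and \ref{fibers} are versions of their statements. The base
change construction is Kond\=o's, developed further in \cite{HS,Ma}. Our
markings are variants of Martin's critical subgraphs. We prove what we need
of all this.

Besides the general theory of Enriques and elliptic surfaces, we quote two
results. One is the classification of extremal rational elliptic surfaces.
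The other is that each $\Gamma_K$ is the dual graph of some complex Enriques
surface, as Kond\=o's examples show. We use neither the completeness of the
complex list, nor the groups and moduli of the complex examples, nor any
result of \cite{Ma}.

In \S\ref{prelim} we set up these tools. In \S\S\ref{secI}--\ref{secVII} we
construct the seven types and find their moduli and automorphisms. In
\S\ref{classification} we classify the root systems and complete the proof.

\section{Preliminaries}\label{prelim}

\subsection{Generalities on Enriques surfaces and elliptic fibrations}
Let $\rho\colon Y\to X$ be the K3 cover and $\sigma$ its involution. The
lattice $L=\Num(X)$ is even and unimodular of signature $(1,9)$. The space
$V=L/2L$ carries the quadratic form $q(x)=x^2/2 \bmod 2$, and
$\mathrm O(L)\to\mathrm O(V)$ is surjective. Let $W(X)$ be the group generated
by the reflections in $(-2)$-curves. Inside the positive cone, the nef cone is
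a chamber for $W(X)$ whose walls correspond to the $(-2)$-curves. For these
facts and the next proposition, see \cite{CD}, together with \cite{LLR} and
\cite[\S4]{Do} for (4).

\begin{proposition}\label{standard}\leavevmode
\begin{enumerate}
\item Elliptic fibrations $\pi\colon X\to\bbP^1_t$ correspond to primitive nef
isotropic classes $f\in L$, the class of a fiber being $2f$. Every primitive
isotropic class is equivalent to such an $f$ under $\pm W(X)$. Every extended
Dynkin diagram of $(-2)$-curves supports a fiber.
\item There are two double fibers if $p\ne2$ and one if $p=2$. Their supports
are smooth or of type $\I_m$. All other fibers are simple.
\item The class $\rho^*f$ is the fiber class of an elliptic fibration of $Y$.
Its generic fiber is the base change of that of $\pi$ by a separable quadratic
extension $k(s)/k(t)$, ramified exactly at the double fibers. A simple fiber
splits into two copies. A double fiber $\I_m$ is covered by a fiber $\I_{2m}$,
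which $\sigma$ rotates by a half turn.
\item The Jacobian $J$ of $\pi$ is a rational elliptic surface with the same
fiber types. The fiber components of $\pi$ span a sublattice $R(-1)$ of
$f^\perp/\Z f\cong E_8(-1)$, where $R$ is a root lattice. The group $\MW(J)$
has rank $8-\rk R$ and acts faithfully on $X$.
\end{enumerate}
\end{proposition}

We call $\pi$ and $J$ \emph{extremal} if $\rk R=8$. A \emph{special bisection}
is a $(-2)$-curve $N$ with $N.f=1$.

\begin{proposition}[Miranda--Persson \cite{MP}, Lang \cite{La}]\label{extremal}
For the following root lattices, a rational elliptic surface with section has
the indicated Mordell--Weil group.
\[
\begin{array}{c|c||c|c}
R&\MW&R&\MW\\ \hline
A_7+A_1&\Z/4&E_6+A_2&\Z/3\\
D_5+A_3&\Z/4&A_8&\Z/3\\
2A_3+2A_1&\Z/4\times\Z/2&D_6+2A_1&(\Z/2)^2\\
A_5+A_2+A_1&\Z/6&&
\end{array}
\]
There is at most one such surface for each lattice in the left column, and at
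most one with fibers $\IV^*$ and $\I_3$. The surface with $R=A_5+A_2+A_1$
exists for all $p$. Its singular fibers are $(\I_6,\I_3,\I_2,\I_1)$ if
$p\neq2,3$, and $(\I_6,\I_3,\III)$ if $p=3$. If $p=2$, the surface with
$R=A_7+A_1$ has fibers $(\I_8,\III)$. If $p=3$, then $R=4A_2$ does not occur.
\end{proposition}

Let $O$ be the zero section of $J$ and $Q\neq O$ a torsion section. Shioda's
height formula \cite{Sh} gives
\begin{equation}\label{height}
\sum_F c_F(Q)=2+2\,Q.O\geq2 .
\end{equation}
Here $c_F(Q)=0$ if $Q$ meets the identity component of the fiber $F$, and
$c_F(Q)=j(m-j)/m$ if $Q$ meets the $j$-th component of a fiber $\I_m$.

\subsection{The root system}
Let $\Lambda=(1-\sigma)\Pic(Y)$, with the form $(a,b)=-\frac12a.b$. It is
positive definite by the Hodge index theorem. For $a=D-\sigma D$ and
$b=D'-\sigma D'$, expanding both sides gives
\begin{equation}\label{basic}
\rho_*D.\rho_*D'-(a,b)=2\,D.D'.
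\end{equation}
In particular, $\Lambda$ is an even lattice. Invariant line bundles on $Y$
descend to $X$, and $\rho_*\rho^*=2$. Hence there is a homomorphism
\[
\xi\colon\Lambda\to V,\qquad D-\sigma D\mapsto\rho_*D \bmod 2 .
\]
By \eqref{basic}, it satisfies $q(\xi(a))=(a,a)/2 \bmod 2$. Adding a pullback
to $D$, we can make $\rho_*D$ equal to any prescribed lift of $\xi(a)$ to $L$.
Put
\[
\Phi=\Phi(X)=\{\alpha\in\Lambda:(\alpha,\alpha)=2\},\qquad
\cR(X)=\{r\in L: r^2=-2,\ r\bmod 2\in\xi(\Phi)\}.
\]

\begin{lemma}\label{cone}\leavevmode
\begin{enumerate}
\item The kernel of $\xi$ contains no vector of norm $4$.
\item Every $(-2)$-curve lies in $\cR(X)$, and every element of $\cR(X)$ is
effective up to sign.
\item The pair $(L,\cR(X))$ determines the dual graph of all $(-2)$-curves.
\end{enumerate}
\end{lemma}

\begin{proof}
By Riemann--Roch, a class $D$ on $Y$ with $D^2=-2$ is effective up to sign.
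A vector of norm $4$ in $\ker\xi$ can be written as $D-\sigma D$ with
$\rho_*D=0$. Then $D^2=-2$ by \eqref{basic}, which is absurd. This proves (1).

A $(-2)$-curve splits into two disjoint curves $C$ and $\sigma C$, and
$C-\sigma C\in\Phi$. Conversely, $r\in\cR(X)$ can be written as $\rho_*D$ with
$D-\sigma D\in\Phi$, and again $D^2=-2$. This proves (2).

The set $\cR(X)$ is stable under its own reflections, because $\Phi$ is. These
reflections therefore permute its chambers transitively. By (2), the nef cone
is one of the chambers, and (3) follows.
\end{proof}

For $v\in V$, let $\Phi_v=\{\alpha\in\Phi:\xi(\alpha).v=0\}$. We write the
roots of $D_m$ as $\pm e_i\pm e_j$.

\begin{lemma}\label{fibers}
Let $\pi$ be an elliptic fibration with fiber class $2f$. Then $\Phi_f$ is an
orthogonal sum with one summand for each reducible fiber.
\begin{enumerate}
\item A simple fiber contributes its own finite root system, and $\xi$ sends
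the simple roots to the classes of the corresponding components.
\item A double fiber $\I_m$ contributes $D_m$, and $\xi(2e_i)=f$ for all $i$.
\end{enumerate}
In particular, $\rk\Phi_f=\rk R+d$, where $d\leq2$ is the number of reducible
double fibers.
\end{lemma}

\begin{proof}
Let $\alpha\in\Phi_f$. Every non-isotropic vector of $E_8/2E_8$ lifts to a
root, so $\xi(\alpha)$ lifts to some $r\in f^\perp$ with $r^2=-2$. Write
$\alpha=D-\sigma D$ with $\rho_*D=r$. Then $D^2=-2$ and $D.\rho^*f=0$, so $D$
is supported on fibers. Thus $\Phi_f$ is the set of roots of the lattice
spanned by the vectors $\Theta-\sigma\Theta$, with $\Theta$ a fiber component
on $Y$. This lattice is an orthogonal sum over the fibers of $\pi$, and smooth
fibers and smooth double fibers contribute nothing.

If $\Theta,\Theta'$ lie in one copy of a simple fiber, then
$(\Theta-\sigma\Theta,\Theta'-\sigma\Theta')=-\Theta.\Theta'$. This gives (1).
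Over a double fiber $\I_m$ lies a cycle $\Theta_1,\dots,\Theta_{2m}$ with
$\sigma\Theta_i=\Theta_{i+m}$. The vectors $\Theta_i-\sigma\Theta_i$ for
$1\le i\leq m$ have the Gram matrix of
\begin{equation}\label{Dm}
e_1-e_2,\ \dots,\ e_{m-1}-e_m,\ e_m+e_1 .
\end{equation}
They span $D_m$, which has no roots if $m=1$. Their sum $2e_1$ maps to $f$,
and $2e_i\equiv2e_1 \bmod 2D_m$.
\end{proof}

\subsection{Base change construction}
Let $J\to\bbP^1_t$ be a rational elliptic surface with zero section $O$. Let
$k(s)/k(t)$ be a separable quadratic extension, ramified only at smooth or
multiplicative fibers. The minimal Weierstrass equation stays minimal over
$k(s)$, so the base change of $J$ has a K3 surface $Y$ as its minimal model.
A bar denotes conjugation over $k(t)$. For a section $P$ of $Y$, we call
$(J,k(s),P)$ an \emph{Enriques triple} if
\begin{enumerate}
\item[(a)] $\bar P=-P$, and $P$ is disjoint from $O$;
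\item[(b)] $P$ meets a non-identity component of every singular ramified fiber.
\end{enumerate}

\begin{proposition}\label{basechange}
For an Enriques triple, $\sigma(Q)=\bar Q+P$ is an involution of $Y$ without
fixed points. The quotient $X$ has an elliptic fibration $\pi$ with Jacobian
$J$ and with double fibers at the branch points. The sections $O$ and $P$ map
to a special bisection $N$. Every $(X,\pi,N)$ with $N$ a special bisection
arises in this way.
\end{proposition}

\begin{proof}
Assume (a). Then $\sigma^2=1$, and fixed points can only lie on ramified
fibers. Conjugation fixes the identity component of such a fiber pointwise, as
the Weierstrass model shows. If the fiber is smooth, $\sigma$ therefore acts
on it by a non-zero translation. If it is a cycle, conjugation preserves all
components and nodes, and translation by $P$ rotates the cycle. A non-trivial
rotation has no fixed point. If the rotation is trivial, $\sigma$ preserves a
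rational curve and has a fixed point. So $\sigma$ is free exactly when (b)
holds. The generic fiber of the quotient is the torsor with cocycle $P$, and
$\sigma(O)=P$. This gives the statements on $\pi$ and $N$.

Conversely, a special bisection splits into disjoint sections $O$ and
$P=\sigma(O)$ of the K3 cover. The choice of $O$ identifies the cover with the
base change of $J$. Since $\sigma$ respects the torsor structure, we get
$\sigma(Q)=\bar Q+P$. Now $\sigma^2=1$ gives (a), and freeness gives (b).
\end{proof}

An extension which is ramified at $t=\infty$ and unramified at $t=0$ can be
written as
\begin{equation}\label{beta}
t=\beta(s^2+s),\qquad \bar s=-s-1,\qquad\beta\in k^\times .
\end{equation}
The extension determines $\beta$. For $p\ne2$ the second branch point is
$-\beta/4$, and for $p=2$ this is Artin--Schreier theory. In a Weierstrass
equation with $\deg_ta_i\leq i$, the section $P=(x,y)$ is disjoint from $O$
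exactly when $x$ and $y$ are polynomials in $s$ of degrees at most $4$ and
$6$. It meets a non-identity component of a fiber exactly when it passes
through the singular point of the Weierstrass cubic.

\subsection{The seven dual graphs}\label{graphs}

\begin{definition}
A \emph{marking of type $K$} is an elliptic fibration $\pi$ with a special
bisection $N$, whose reducible fibers are as in the table below. The curve $N$
is required to meet only one component of each simple fiber, except as stated
in the fourth column. For type IV we also require a second special bisection
$N'$, which behaves like $N$ with the two fibers $\tilde A_3$ exchanged.
\end{definition}

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|c|c|}\hline
$K$&double&simple&components met by $N$&$\Phi_K$&$\nu_K$\\ \hline\hline
I&$\I_8$&$\tilde A_1$&&$E_8+A_1$&1\\
II&$\I_4$&$\tilde D_5$&two ends with a common neighbor&$D_9$&3\\
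III&$\I_4,\I_4$&$\tilde A_1,\tilde A_1$&&$D_8+D_2$&2\\
IV&$\I_2,\I_2$&$\tilde A_3,\tilde A_3$&two opposite ones in the first
$\tilde A_3$&$2D_5$&5\\
V&$\I_6,\I_2$&$\tilde A_2$&&$E_7+A_2+A_1$&4\\
VI&$\I_3$&$\tilde E_6$&&$E_6+A_4$&20\\
VII&$\I_2$&$\tilde A_7$&two adjacent ones&$A_9+A_1$&15\\ \hline
\end{tabular}
\end{center}

Here are Kond\=o's graphs, each with a class $f$ and a curve $N$ that define a
marking. We write $u\sim v$ for a simple edge and $u\approx v$ for a double
edge. In the last three graphs, different letters denote different indices,
and pairs are unordered. The number $\nu_K$ in the table is the size of the
orbit of the marked fibration under the symmetry group $\Sym(\Gamma_K)$.

\begin{itemize}
\item[$\Gamma_\I$:] An $8$-cycle, with two opposite vertices $u,u'$ joined by
a path $u\sim c_1\approx c_2\approx c_3\approx c_4\sim u'$. Take for $f$ the
$8$-cycle, and $N=c_1$.

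\item[$\Gamma_\II$:] Three $4$-cycles indexed by $i\in\Z/3$, with opposite
vertices $u_i,u_i'$ in the $i$-th, and $u_i'\sim u_{i+1}$. Take for $f$ the
first cycle, and $N=u_2$. The symmetry group is
$(\Z/2)^3\rtimes\fS_3\cong\fS_4\times\Z/2$.

\item[$\Gamma_\III$:] Vertices $v_i,m_i^\epsilon,a_{\epsilon,\delta},
b_{\epsilon,\delta}$ for $i\in\Z/4$ and signs $\epsilon,\delta$, with
$v_i\sim m_i^\epsilon\sim v_{i+1}$. The vertex $a_{\epsilon,\delta}$ is doubly
joined to $m_2^\epsilon$, $m_4^\delta$, $a_{-\epsilon,-\delta}$ and every $b$.
The vertex $b_{\epsilon,\delta}$ is doubly joined to $m_1^\epsilon$,
$m_3^\delta$, $b_{-\epsilon,-\delta}$ and every $a$. Take
$f=v_1+m_1^++m_1^-+v_2$ and $N=m_2^+$.

\item[$\Gamma_\IV$:] Vertices $a_i^\epsilon,b_i^\epsilon$ for $i\in\Z/5$, with
$a_i^\epsilon\sim a_{i+1}^\delta$, $b_i^\epsilon\sim b_{i+2}^\delta$ and
$a_i^\epsilon\approx b_i^\epsilon$ for all signs $\epsilon,\delta$. Take
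$f=a_0^++b_0^+$, $N=a_1^+$ and $N'=b_2^+$. The symmetry group is
$(\Z/2)^5\rtimes(\Z/5\rtimes\Z/4)$, acting by sign changes and affine maps of
$\Z/5$. The affine maps with multiplier $\pm2$ exchange $a$ and $b$.

\item[$\Gamma_\V$:] Vertices $v_i,w_i,m_{ij},n_{ij}$ with indices in
$\{1,\dots,4\}$. The simple edges are $v_i\sim m_{ij}$ and $n_{ij}\sim n_{ik}$.
The double edges are $v_i\approx w_i$, $w_i\approx w_j$, $w_i\approx n_{jk}$,
$m_{ij}\approx n_{ij}$ and $n_{ij}\approx n_{kl}$. Take $f=v_4+w_4$ and
$N=m_{14}$. The symmetry group is $\fS_4$.

\item[$\Gamma_\VI$:] Vertices $m_{ij},n_{ij}$ with indices in $\{1,\dots,5\}$,
and $m_{ij}\sim m_{kl}$, $n_{ij}\sim n_{ik}$, $m_{ij}\approx n_{ij}$. Take
$f=n_{23}+n_{24}+n_{25}$ and $N=n_{13}$. The symmetry group is $\fS_5$.

\item[$\Gamma_\VII$:] Five vertices $w_h$ and fifteen vertices
$m_{ij|kl}=m_{kl|ij}$ with indices in $\{1,\dots,5\}$, and
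$m_{ij|kl}\sim m_{ij|kh}$, $w_h\approx w_i$, $w_h\approx m_{ij|kl}$. Take
$f=w_5+m_{12|34}$ and $N=m_{12|35}$. The symmetry group is $\fS_5$.
\end{itemize}

\begin{proposition}[Kond\=o {\cite[\S3]{Ko}}]\label{examples}
For each $K$ there is a complex Enriques surface $X_K$ whose dual graph of all
$(-2)$-curves is $\Gamma_K$.
\end{proposition}

\begin{lemma}\label{marking}
If $X$ has a marking of type $K$, then $\Phi(X)$ contains a copy of $\Phi_K$.
For $K=\I,\dots,\V$, the section $P$ of the associated triple is an element of
order $2$ of $\MW(J)$.
\end{lemma}

\begin{proof}
Project the root $\alpha=O-\sigma O$ to the summands of $\Phi_f$. It pairs to
$\pm1$ with one of the vectors \eqref{Dm} and to $0$ with the others. So its
projection for a double fiber $\I_m$ is $(\pm\frac12,\dots,\pm\frac12)$, of
norm $m/4$. For a simple fiber, the projection is the fundamental weight of the
component met by $P$, or $0$ if this is the identity component.

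For type VI, adding $\alpha$ extends the diagram $D_3=A_3$ to $A_4$. For type
VII, it joins $A_7$ and one vertex of $D_2$ to form $A_9$.

In the other cases the norms of the projections add up to $2$, so $\alpha$ is
their sum. Hence $2\alpha\in\Z\Phi_f$ is supported on fibers. This gives
$2P=0$, and then $\bar P=P$. For types I, III and V, the vector
$(\pm\frac12)^8$ enlarges $D_8$, $2D_4$ and $D_6+D_2$ to $E_8$, $D_8$ and
$E_7+A_1$ respectively. For type II, $\alpha$ is a coordinate vector of $D_5$
plus $(\pm\frac12)^4$, and it enlarges $D_5+D_4$ to $D_9$ by triality.

For type IV, we have $\Phi_f=2D_3+2D_2$, and $N,N'$ give roots
\[
\alpha=e+\tfrac12(\gamma_1+\gamma_2),\qquad
\alpha'=e'+\tfrac12(\gamma_1'+\gamma_2').
\]
Here $e,e'$ are coordinate vectors of the two $D_3$, and $\gamma_i,\gamma_i'$
are roots of the $i$-th $D_2$. Since $(\alpha,\alpha')$ is an integer, either
$\gamma_i'=\pm\gamma_i$ for both $i$, or $\gamma_i'\perp\gamma_i$ for both
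$i$. In the first case $e-e'$ would be a root of $\Phi_f$, which it is not. In
the second case $\alpha,\gamma_1,\gamma_2$ and the first $D_3$ span a $D_5$,
and the remaining roots span an orthogonal $D_5$.
\end{proof}

\begin{proposition}\label{recognition}
The following are equivalent:
\begin{enumerate}
\item $X$ is of type $K$.
\item $X$ has a marking of type $K$.
\item $\Phi(X)$ contains a copy of $\Phi_K$.
\end{enumerate}
\end{proposition}

We have seen that (1) implies (2) and that (2) implies (3). The remaining
implication is proved in \S\ref{classification}, which is independent of
\S\S\ref{secI}--\ref{secVII}.

\subsection{Automorphisms preserving a fibration}
Let $G(\pi)\subseteq\Aut(X)$ be the stabilizer of $\pi$, and let $G^0(\pi)$ be
the subgroup acting trivially on the base.

\begin{lemma}\label{stabilizer}
Suppose that $\pi$ has a special bisection and a multiplicative fiber.
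\begin{enumerate}
\item $G^0(\pi)=\MW(J)\rtimes\{\pm1\}$.
\end{enumerate}
Suppose further that $\pi$ belongs to a marking of type $K$.
\begin{enumerate}
\item[(2)] The index of $G^0(\pi)$ in $G(\pi)$ is at most $4$ for
$K=\III,\IV$, and is $1$ otherwise.
\item[(3)] $\Aut_{nt}(X)\cong\Z/2$ for $K=\I,\III,\V$, and $\Aut_{nt}(X)=1$
otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $j$-invariant is not constant, so the generic fiber of $J$ has only
the group automorphisms $\pm1$. The involution $Q\mapsto P-Q$ of $Y$ commutes
with $\sigma$ and realizes $-1$.

(2) Suppose that $g\in G(\pi)$ preserves a double fiber and a simple fiber.
Place them at $t=\infty$ and $t=0$, so that $g$ acts by $t\mapsto\lambda t$.
Since $g$ lifts to $Y$, it preserves the extension \eqref{beta}. The extension
determines $\beta$, so $\lambda=1$. Now (2) follows from the list of reducible
fibers.

(3) By the same argument, a numerically trivial $g\neq1$ lies in $G^0(\pi)$.
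Every marking has a fiber $\I_m$ with $m\geq3$, and the elements of $G^0(\pi)$
outside $\MW(J)$ reverse this cycle. So $g$ is the translation by a section
$Q$, which must meet the identity component of every simple fiber.

At a double fiber $\I_m$, let $Q$ meet the $j$-th component on $J$. It then
meets the $2j$-th component on $Y$, so $g$ rotates the cycle on $X$ by $2j$
steps. Hence $j\in\{0,m/2\}$ and $c_F(Q)\in\{0,m/4\}$. By \eqref{height}, the
numbers $m$ in the table must add up to $8$, and $j=m/2$ at each of these
fibers. Thus $K\in\{\I,\III,\V\}$. The difference of two such sections has
$j=0$ everywhere, so $Q$ is unique.

Conversely, for these three types translation by $P$ preserves $N$ and all
fiber components on $X$. These curves span $L\otimes\mathbb Q$, so the
translation is numerically trivial.
\end{proof}

Let $X$ be of type $K$. Its $(-2)$-curves span $L\otimes\mathbb Q$, so
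$\Aut(X)/\Aut_{nt}(X)$ embeds into $\Sym(\Gamma_K)$. In particular, $\Aut(X)$
is finite. Suppose that all pairs $(X,\pi)$ underlying a marking of type $K$
are isomorphic. Then $\Aut(X)$ is transitive on the $\nu_K$ fibrations above,
and therefore
\begin{equation}\label{orbit}
|\Aut(X)|=\nu_K\,|G(\pi)| .
\end{equation}

\section{Enriques surfaces of types I and II}\label{secI}

\subsection{Construction and moduli}
Consider the rational elliptic surfaces
\begin{align*}
J_\I&\colon\ y^2+txy+ty=x^3+x^2, &\Delta&=t^2(t^2-16), &P_\I&=(-1,0),\\
J_\II&\colon\ y^2+txy+t^2y=x^3+tx^2, &\Delta&=t^7(t-16), &P_\II&=(-t,0).
\end{align*}
Their fibers at $t=\infty$ are $\I_8$ and $\I_4$, and their fibers at $t=0$
have graphs $\tilde A_1$ and $\tilde D_5$. For $p\neq2$, the other zeros of
$\Delta$ are fibers $\I_1$. In both cases $\MW\cong\Z/4$, and $P_K$ is its
element of order $2$.

\begin{theorem}\label{thmI}
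For $K=\I,\II$, the surfaces of type $K$ are those given by the triples
$(J_K,k(s),P_K)$ with $t=\beta(s^2+s)$, where $\beta^2\neq0,256$ for type
$\I$ and $\beta\neq0,-64$ for type $\II$. Their isomorphism classes are
parametrized by $-\beta^2\in\bbA^1-\{0,-256\}$ and by
$\beta\in\bbA^1-\{0,-64\}$ respectively.
\end{theorem}

\begin{proof}
By Proposition \ref{extremal} and Lemma \ref{marking}, the triple of a marking
has this form for some $\beta\neq0$. The section $P_K$ satisfies (a) and
passes through the node at $\infty$. Being a section of $J_K$, it avoids the
node of any fiber $\I_1$. So (b) holds exactly when no fiber $\I_1$ is
ramified, which is the stated condition on $\beta$.

At $t=0$, the section $P_\I$ meets the identity component. The section $P_\II$
meets the component of order $2$, which is the end next to the identity
component. Thus we obtain markings, and Proposition \ref{recognition} gives
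the first claim.

The group $\Aut(X)$ is transitive on the $\nu_K$ marked fibrations. This is
clear for type I. For type II, a $9$-cycle in $\Gamma_\II$ gives a fibration
with $R=A_8$, hence an automorphism of order $3$. Since $|G(\pi)|=8$ by Lemma
\ref{stabilizer}, this automorphism permutes the three fibrations cyclically.

Consequently, $\beta$ and $\lambda\beta$ give isomorphic surfaces exactly when
$t\mapsto\lambda t$ lifts to $J_K$. This forces $\lambda=\pm1$ for $J_\I$ and
$\lambda=1$ for $J_\II$. Indeed, for $p\neq2$ the fibers $\I_1$ must be
permuted, and for $p=2$ the $j$-invariants are $t^8$ and $t^4$. Finally,
$(t,y)\mapsto(-t,-y)$ is an automorphism of $J_\I$.
\end{proof}

\subsection{Automorphisms}

\begin{proposition}
$\Aut(X)\cong\mathsf D_4$ for type $\I$, and $\Aut(X)\cong\fS_4$ for type
$\II$.
\end{proposition}

\begin{proof}
In both cases $G(\pi)\cong\mathsf D_4$ by Lemma \ref{stabilizer}. For type I
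this is the whole group. For type II, the transitivity just proved shows that
$\Aut(X)$ has order $24$. It embeds into $\fS_4\times\Z/2$, so it is
isomorphic to $\fS_4$ or $\mathfrak A_4\times\Z/2$. The latter group does not
contain $\mathsf D_4$.
\end{proof}

\section{Enriques surfaces of types III and IV}

\subsection{Construction and moduli}
Both markings have two double fibers, so we must have $p\neq2$. Let
$i=\sqrt{-1}$. The surface $J$ with $R=2A_3+2A_1$ is given by the pencil of
Edwards curves
\[
x^2y^2+1=t(x^2+y^2)
\]
on $\bbP^1\times\bbP^1$. It has fibers $\I_4$ at $t=\pm1$ and fibers $\I_2$ at
$t=0,\infty$. The maps $(x,y)\mapsto(ix,iy)$ and $(x,y)\mapsto(1/x,y)$ induce
$t\mapsto-t$ and $t\mapsto1/t$.

The involution $(x,y)\mapsto(-x,-y)$ acts freely on the smooth fibers, so it
is the translation by a section $T$ of order $2$. It rotates both fibers
$\I_4$ by a half turn and preserves the components of the fibers $\I_2$. Let
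$P_1$ and $P_2=P_1+T$ be the other sections of order $2$. By \eqref{height},
each of them meets a non-identity component of some fiber $\I_4$. So $P_1$
does this for exactly one fiber $\I_4$, and $P_2$ for the other. By
\eqref{height} again, both meet the non-identity components of both fibers
$\I_2$, and $T,P_1,P_2$ are disjoint from $O$.

\begin{theorem}
Surfaces of types $\III$ and $\IV$ exist if and only if $p\neq2$. For each
type the pair $(X,\pi)$ is unique.
\end{theorem}

\begin{proof}
For type III the extension is ramified at $t=\pm1$. Lemma \ref{marking} and
(b) force $P=T$, and this triple does give a marking.

For type IV we have $t=s^2$ and $P\in\{P_1,P_2\}$. Both choices are Enriques
triples; call their involutions $\sigma_1$ and $\sigma_2$. The section
$Q=(0,1/s)$ of $Y$ satisfies $\bar Q=Q+T$. Hence translation by $Q$ conjugates
$\sigma_2$ into $\sigma_1$, and the two quotients are isomorphic over
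$\bbP^1_t$. Moreover, $\sigma_1(Q)=Q+P_2$ is disjoint from $Q$. So the image of
$Q$ is the second bisection $N'$ required for a marking.
\end{proof}

\subsection{Automorphisms}

\begin{proposition}
For type $\III$, $\Aut(X)\cong(\Z/4\times(\Z/2)^2)\rtimes\mathsf D_4$.
\end{proposition}

\begin{proof}
By \eqref{orbit} and Lemma \ref{stabilizer}, $|\Aut(X)|\leq2\cdot16\cdot4=128$.
Since
\[
\frac{t-1}{t+1}=\frac{(x^2-1)(y^2-1)}{(x^2+1)(y^2+1)},
\]
the surface $Y$ is birational to $w^2=(x^4-1)(y^4-1)$, with
$\sigma=(-x,-y,-w)$. (This is a case of Lieberman's construction, see
\cite{MN}.) The following maps commute with $\sigma$:
\begin{gather*}
a=(-x,y,w),\qquad c=(1/x,y,iw/x^2),\qquad c'=(x,1/y,iw/y^2),\\
g=(i/x,y,iw/x^2),\qquad h=(y,x,w).
\end{gather*}
The first three commute with each other, and $c^2=c'^2=(x,y,-w)$. They
generate the group
$A=\langle c\rangle\times\langle cc'\rangle\times\langle a\rangle
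\cong\Z/4\times(\Z/2)^2$, which does not contain $\sigma$. The involutions $g$
and $h$ generate a group $\mathsf D_4$.

Consider the four curves on $X$ given by $x^2=\pm1$ and $y^2=\pm1$. The group
$A$ preserves each of them, and $\mathsf D_4$ permutes them faithfully. So the
subgroup of $\Aut(X)$ generated by both acts on these curves with kernel
containing $A$ and image containing $\mathsf D_4$. The bound $128$ now gives
$\Aut(X)=A\rtimes\mathsf D_4$.
\end{proof}

\begin{proposition}
For type $\IV$, $\Aut(X)\cong(\Z/2)^4\rtimes(\Z/5\rtimes\Z/4)$.
\end{proposition}

\begin{proof}
The four maps $t\mapsto\pm t^{\pm1}$ lift to automorphisms of $J$, which we
may translate to preserve $O$. They preserve the extension $k(\sqrt t)$ and
the set $\{P_1,P_2\}$. Since $P_1$ and $P_2$ give the same surface over
$\bbP^1_t$, all four maps lift to $X$. Hence $|\Aut(X)|=5\cdot16\cdot4=320$.

Thus $\Aut(X)$ has index $2$ in $\Sym(\Gamma_\IV)=\Z/2\times H$, where
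$H=(\Z/2)^4\rtimes(\Z/5\rtimes\Z/4)$ is formed with the even sign changes. The
abelianization of $H$ is $\Z/4$. So the only subgroup of index $2$ containing
the factor $\Z/2$ is the one that does not exchange the letters $a$ and $b$.
But a lift of $t\mapsto-t$ exchanges the two fibers $\I_4$, and hence these
letters. Therefore $\Aut(X)$ projects isomorphically onto $H$.
\end{proof}

\section{Enriques surfaces of type V}

\subsection{Construction and moduli}

\begin{theorem}
Surfaces of type $\V$ exist if and only if $p\neq2,3$. The pair $(X,\pi)$ is
unique.
\end{theorem}

\begin{proof}
A marking has two double fibers, so $p\neq2$. Its Jacobian has
$R=A_5+A_2+A_1$ and a fiber $\I_2$, so $p\neq3$. For $p\neq2,3$ the surface
$J$, the extension ramified at $\I_6$ and $\I_2$, and the section $P$ of order
$2$ all exist and are unique. The section $P$ meets the identity component of
$\I_3$, so \eqref{height} must read $\frac32+\frac12=2$. This gives (a) and
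(b), and the triple yields a marking.
\end{proof}

\subsection{Automorphisms}

\begin{proposition}
For type $\V$, $\Aut(X)\cong\fS_4\times\Z/2$.
\end{proposition}

\begin{proof}
By \eqref{orbit} the order is $4\cdot12=48$. So $\Aut(X)$ is a central
extension of $\fS_4$ by $\Aut_{nt}(X)=\Z/2$.

Let $\pi'$ be the fibration with $f=m_{12}+n_{12}$. It has the special
bisection $v_1$, the fiber $w_1+w_2$, and a fiber $\tilde D_6$ containing
$v_3,m_{34},v_4$. Thus $R=D_6+2A_1$ and $G^0(\pi')\cong(\Z/2)^3$. This group
preserves $m_{12}+n_{12}$, so it is the whole preimage of
$\langle(12),(34)\rangle$. Hence all lifts of transpositions are involutions,
and lifts of $(12)$ and $(34)$ commute.

Choose lifts $s_1,s_2,s_3$ of $(12),(23),(34)$. Multiplying $s_1$ and $s_3$ by
the central involution if necessary, we get $(s_1s_2)^3=(s_2s_3)^3=1$. These
lifts satisfy the Coxeter relations of $\fS_4$, so the extension splits.
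\end{proof}

\section{Enriques surfaces of type VI}

\begin{theorem}
Surfaces of type $\VI$ exist if and only if $p\neq3,5$. The pair $(X,\pi)$ is
unique, and $\Aut(X)\cong\fS_5$.
\end{theorem}

\begin{proof}
The Jacobian of a marking is
\[
y^2+txy+t^2y=x^3,\qquad\Delta=t^8(t-27),
\]
with $\IV^*$ at $0$ and $\I_3$ at $\infty$. The extension has the form
\eqref{beta}. For $P=(x,y)$ with $x,y\in k[s]$, the condition $\bar P=-P$ says
\[
x\in k[t],\qquad y+\bar y=-t(x+t),\qquad y\bar y=-x^3 .
\]
The section must pass through the node at $\infty$ and avoid the cusp at $0$.
This means $\deg_tx\leq1$ and $x(0)\neq0$.

The equations show that $y$ and $\bar y$ are coprime. They also show that $x$
is not constant, since otherwise $y$, and then $t(x+t)$, would be constant.
Hence $y=u^3$ and $x=-u\bar u$ for some $u\in k[s]$ of degree $1$. The trace
$e=u+\bar u$ is a constant, and $y+\bar y=e^3+3ex$. Therefore
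\[
(t+3e)\,x=-(t^2+e^3).
\]
Setting $t=-3e$ gives $e^2(e+9)=0$. Since $x(0)\neq0$, we have $e\neq0$. So
$e=-9$ and $p\neq3$, and
\[
u^2+9u+t+27=0,\qquad k(s)=k(u),\qquad P=(-t-27,\,u^3).
\]
This proves uniqueness.

Conversely, let $p\neq3$. These formulas define an extension unramified at $0$
and a section with all the required properties, except possibly (b) at the
second branch point $t=-27/4$ when $p\neq2$. The fiber there is singular
exactly when $-27/4=27$, that is, when $p=5$. In that case its node has
$x=-81$ and $P$ has $x=-54$, so (b) fails.

Finally, $|\Aut(X)|=20\cdot6=120$ by \eqref{orbit}, and $\Aut(X)$ embeds into
$\fS_5$.
\end{proof}

\section{Enriques surfaces of type VII}\label{secVII}

\begin{theorem}
Surfaces of type $\VII$ exist if and only if $p\neq2,5$. The pair $(X,\pi)$ is
unique, and $\Aut(X)\cong\fS_5$.
\end{theorem}

\begin{proof}
A marking has fibers $\I_8$ and $\I_2$, so $p\neq2$ by Proposition
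\ref{extremal}. Its Jacobian is
\[
y^2=x\bigl((x+t^2)^2+x\bigr),\qquad\Delta=16t^8(4t^2+1),
\]
with $\I_8$ at $0$ and $\I_2$ at $\infty$. The extension has the form
\eqref{beta}. Condition (a) gives $x\in k[t]$ with $\deg_tx\leq2$, and
$\bar y=-y$. The section must pass through the nodes at $0$ and $\infty$, so
$x=\lambda t-t^2$ with $\lambda\in k$. Then
\[
y^2=t^2(\lambda-t)\bigl(\lambda+(\lambda^2-1)t\bigr)\neq0 .
\]
Since $y\in(2s+1)k[t]$, this polynomial has odd degree in $t$. Hence
$\lambda^2=1$, and after applying $t\mapsto-t$ we may take $\lambda=1$. Then
\[
k(s)=k(\sqrt{1-t}),\qquad P=\bigl(t-t^2,\ t\sqrt{1-t}\bigr).
\]
Conjugation exchanges the two square roots, so the triple is unique.

Conversely, $y$ vanishes simply over $t=0$, so this section meets a neighbor
of the identity component of $\I_8$. It remains to test (b) at $t=1$. The
fiber there is singular exactly when $p=5$. In that case its node has $x=1$
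and $P$ has $x=0$, so (b) fails.

Finally, $|\Aut(X)|=15\cdot8=120$ by \eqref{orbit}, and $\Aut(X)$ embeds into
$\fS_5$.
\end{proof}

\section{The classification theorem}\label{classification}

\begin{theorem}\label{roots}
If every elliptic fibration of $X$ is extremal, then $\Phi(X)$ is one of
$\Phi_\I,\dots,\Phi_\VII$.
\end{theorem}

\subsection{Preparations for the proof}
In this subsection and the next, all elliptic fibrations of $X$ are assumed to
be extremal. Write $n=\rk\Phi$.

A non-zero isotropic vector $v\in V$ lifts to a primitive isotropic vector of
$L$. So $W(X)$ moves $v$ to the class $f$ of a fibration. The reflection in a
$(-2)$-curve is compatible, via $\xi$, with the reflection in the
corresponding root of $\Phi$. Hence $\Phi_v\cong\Phi_f$, and in questions about
$\Phi_v$ we may assume $v=f$. Lemma \ref{fibers} gives
\begin{equation}\label{rank}
\rk\Phi_v=8+d\geq8 .
\end{equation}

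\begin{lemma}\label{pair}
Let $\alpha,\alpha'$ be orthogonal roots. Then $v=\xi(\alpha+\alpha')$ is
non-zero and isotropic, and $\rk\Phi_v\geq9$. Consequently $n\geq9$. If $\Phi$
has a component $A_m$ with $m\geq2$, then $n\geq10$. If it has two such
components, then $n\geq11$.
\end{lemma}

\begin{proof}
The vector $\alpha+\alpha'$ has norm $4$, so $v$ is isotropic, and it is
non-zero by Lemma \ref{cone}. Assume $v=f$. Both roots lie in $\Phi_f$. If
$d=0$, Lemma \ref{fibers} turns them into two orthogonal roots of
$f^\perp/\Z f\cong E_8(-1)$ that are congruent modulo $2$. This is impossible,
since half their difference would have square $-1$. So $d\geq1$.

Orthogonal roots exist because $n\geq8$, and therefore $n\geq9$. A proper
subsystem of $A_m$ has smaller rank. For $m\geq2$, every root of $A_m$ has odd
product with some other root. So if $\alpha$ and $\alpha'$ lie in different
components, the rank of $\Phi_v$ drops in each of these two components that
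has the form $A_m$ with $m\geq2$. If $\Phi=A_n$, the rank drops for any
orthogonal pair. This gives the last two claims.
\end{proof}

\begin{lemma}\label{three}
$\Phi$ is neither $2A_5+A_1$ nor $A_7+2A_2$.
\end{lemma}

\begin{proof}
Suppose that it is, and first let $p\neq3$. The unimodular $\Z_3$-lattice
$H^2_{\text{\'et}}(Y,\Z_3(1))$ has rank $22$ and contains
$(\rho^*L\oplus\Z\Phi)\otimes\Z_3$, of rank $21$. The discriminant form of
this sublattice is the sum of two equal forms on $\Z/3$, so it is anisotropic.
Hence the sublattice is primitive. Its discriminant group $(\Z/3)^2$ is then
that of its orthogonal complement, which has rank $1$. This is absurd.

Now let $p=3$. Apply Lemma \ref{pair} to two orthogonal roots in one component
$A_5$, respectively $A_7$. We get $\Phi_v=A_5+A_3+2A_1$, respectively
$\Phi_v=2A_3+2A_2$. The rank is $10$, so $d=2$. By Lemma \ref{fibers}, the
first fibration has fibers $\I_6,\I_3,\I_2$, the last two being double. The
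second has $R=4A_2$. Both contradict Proposition \ref{extremal}.
\end{proof}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem \ref{roots}]
Let $M=\Z\Phi$ and $U=\xi(M)\subseteq V$.

\smallskip\noindent
\emph{Case 1: $U^\perp$ contains a non-zero isotropic vector.}
We may assume that this vector is the class $f$ of a fibration. Then
$\Phi=\Phi_f$ is the sum of a system $S$ coming from the simple fibers and of
$d$ systems $D_m$. Since $n\geq9$, we have $d\geq1$ and so $\rk S\leq7$. We
claim that $S$ is empty.

Let $u\in V$ satisfy $u.f=1$. One of $u$ and $u+f$ is isotropic, and
$\Phi_u=\Phi_{u+f}$. So $\rk\Phi_u\geq8$ by \eqref{rank}. In a summand $D_m$
from a double fiber we have $\xi(2e_j).u=1$, so exactly one of $e_i\pm e_j$
lies in $\Phi_u$. After changing signs, all $e_1-e_j$ lie in $\Phi_u$, and
then $D_m\cap\Phi_u=A_{m-1}$. As $\rk S+\sum(m-1)=8$, we conclude that
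$S\cap\Phi_u$ has full rank in $S$ for every such $u$.

Let $S_0$ be a component of $S$. If it has type $A$, choose $u$ with $u.f=1$
that pairs non-trivially with a root of $S_0$. Then the rank drops. Otherwise
$S_0$ is $D_m$ with $4\leq m\leq7$, $E_6$ or $E_7$. These lattices have no
proper even overlattice, so $\Z S_0$ is primitive in $f^\perp/\Z f$. Hence $f$
and the images of the simple roots of $S_0$ are linearly independent in $V$.
Pick a simple root with coefficient $1$ in the highest root. Choose $u$ pairing
to $1$ with this root and with $f$, and to $0$ with the other simple roots.
Again the rank drops. This proves the claim.

Thus $R=A_8$, or $R=A_{a-1}+A_{b-1}$ with $a+b=10$ and $a\geq b\geq2$. Since
$R$ has finite index in $E_8$, its determinant $ab$ is a square. So $(a,b)$ is
$(8,2)$ or $(5,5)$, and $\Phi$ is $D_9$, $D_8+D_2$ or $2D_5$.

\smallskip\noindent
\emph{Case 2: $U^\perp$ is anisotropic.}
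Then $U^\perp$ is zero, a line or a non-degenerate plane. So either $U=V$, or
the bilinear form on $U$ has rank $8$.

No summand of $\Phi$ is a $D_m$ with $m\geq2$. Otherwise $\xi(2e_1)$ would be
an isotropic vector of $U^\perp$, and it is non-zero by Lemma \ref{cone}.
Hence the components have type $E$ or $A_m$ with $m\neq3$, and at most one is
$A_1$. Modulo $2$, such a component is non-degenerate if its rank is even, and
has a radical of dimension $1$ if its rank is odd. Let $r$ be the number of
components of odd rank. Then the bilinear form on $U$ has rank $n-r$.

Suppose that $n-r=8$. We have $r\geq1$, and Lemma \ref{pair} restricts the
components of type $A$.
\begin{itemize}
\item If $r=1$, then $n=9$ and there is no component $A_m$ with $m\geq2$. So
$\Phi=E_8+A_1$.
\item If $r=2$, then $n=10$ and there is at most one such component. This
excludes $2A_5$, so one of the odd components is $A_1$. Hence $\Phi$ is
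$A_9+A_1$ or $E_7+A_2+A_1$.
\item If $r\geq3$, then two odd components have rank at least $5$, and each
contributes at least $4$ to $n-r$. So $\Phi=2A_5+A_1$.
\end{itemize}

Suppose that $n-r=10$, so that $U=V$. Then $\xi$ kills the radical of $M/2M$,
and the quadratic form vanishes on this radical. The radicals for
$A_1,A_5,A_9,E_7$ are generated by vectors of norms $2,6,10,6$. So an odd
component must be $A_7$ or $A_{11}$, and $r\leq1$. Using Lemma \ref{pair} when
$r=0$, we are left with
\[
A_{10},\quad E_8+A_2,\quad E_6+A_4,\quad A_{11},\quad A_7+A_4,\quad A_7+2A_2 .
\]
Replace $A_7$ and $A_{11}$ by their sublattices $A_6$ and $A_{10}$. This gives
a lattice whose reduction modulo $2$ is isometric to $V$. Its determinant is
$11,3,15,11,35,63$ respectively. The space $V$ has Arf invariant $0$, so the
determinant must be $\pm1$ modulo $8$. Hence $\Phi$ is $E_6+A_4$ or
$A_7+2A_2$.

Lemma \ref{three} removes $2A_5+A_1$ and $A_7+2A_2$, and the seven systems
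$\Phi_K$ remain.
\end{proof}

\subsection{From root systems to dual graphs}
Now let $X$ be arbitrary again.

\begin{lemma}\label{rigid}
If $\Phi_K\subseteq\Phi(X)$, then the subset $\xi(\Phi_K)$ of $V$ depends only
on $K$, up to isometry of $V$.
\end{lemma}

\begin{proof}
Let $M=\Z\Phi_K$ and $H=\ker(M/2M\to V)$. By Witt's extension theorem, it is
enough to determine $H$ up to $\mathrm O(M)$. Let $r$ be the dimension of the
radical of $M/2M$, and let $Z$ be the subspace of the radical on which the
quadratic form vanishes. Then $H\subseteq Z$, and $H$ contains no class of a
vector of norm $4$. The radical of $\xi(M)$ lies in $\xi(M)^\perp$, so
\[
(\rk M-\dim H)+(r-\dim H)\leq10 .
\]
For types I and VI we have $Z=0$. For type II we have $Z=\langle2e_1\rangle$,
so $H=0$. For types V and VII, $Z$ is a line and the inequality gives $H=Z$.

In the last two cases, a prime marks the second summand. For type IV we have
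$Z=\langle2e_1,2e_1'\rangle$ and $H\neq0$, so $H=\langle2e_1+2e_1'\rangle$.
For type III we have $Z=\langle2e_1,2e_1',z\rangle$ with $z=e_1+\dots+e_8$,
and $\dim H\geq2$. So $H$ is spanned by $2e_1+2e_1'$ and one of $z$ and
$z-2e_1$. Changing the sign of $e_1$ exchanges the two choices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recognition}]
We must show that (3) implies (1). First, there is no proper inclusion among
the seven root systems. The determinants are $2,4$ in rank $9$ and
$16,16,12,15,20$ in rank $10$, whereas a proper inclusion of equal rank changes
the determinant by a factor of at least $4$. Moreover, neither $E_8$ nor $D_9$
embeds into a component of one of the five systems of rank $10$.

The surface $X_K$ of Proposition \ref{examples} has finite automorphism group,
as noted after Lemma \ref{stabilizer}. So all its fibrations are extremal.
Theorem \ref{roots} and Lemma \ref{marking} now give $\Phi(X_K)=\Phi_K$.

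Suppose that $\Phi(X)\supseteq\Phi_K$. By Lemma \ref{rigid} and the
surjectivity of $\mathrm O(L)\to\mathrm O(V)$, we can identify $\Num(X_K)$
with $L$ so that the two sets $\xi(\Phi_K)$ agree. Then
$\cR(X_K)\subseteq\cR(X)$.

By Lemma \ref{cone}(2) and Proposition \ref{standard}(1), all fibrations of a
surface are extremal if and only if $\cR\cap f^\perp$ has rank $9$ for every
primitive isotropic $f\in L$. This property passes from $X_K$ to $X$. So
Theorem \ref{roots} applies to $X$ and gives $\Phi(X)=\Phi_K$. Hence
$\cR(X)=\cR(X_K)$, and $X$ has dual graph $\Gamma_K$ by Lemma \ref{cone}(3).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\Aut(X)$ is finite, all elliptic fibrations of $X$ are extremal by
Proposition \ref{standard}(4). By Theorem \ref{roots} and Proposition
\ref{recognition}, $X$ is of one of the seven types. Conversely, we saw after
Lemma \ref{stabilizer} that these types have finite automorphism group. The
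same lemma gives $\Aut_{nt}(X)$, and the other entries of the table were
determined in \S\S\ref{secI}--\ref{secVII}.
\end{proof}

\end{document}
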